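# The Square-Root Law of Wireless Networks with Local Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a dense wireless ad hoc network under Rayleigh fading in which each node knows its incoming channel gains exactly and must learn any other gain over the air. We prove that the transport capacity of $n$ nodes in a unit square is at most $\sqrt n\,(T_c\log n)^c$, where $T_c$ is the length of a fading block and $c$ is an absolute constant. The bound holds for every placement, traffic pattern, path-loss exponent and coding scheme, provided that powers and inverse distances are polynomial in $n$. Hence, for $T_c=n^{o(1)}$ and path-loss exponent above 2, a random network has throughput capacity $n^{1/2+o(1)}$, and multi-hop routing achieves this exponent. The cut-set bound allows linear scaling in the same setting.

**Index Terms.** Capacity scaling, channel state information, converse, multi-hop, Rayleigh fading, wireless ad hoc network.

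## I. Introduction

Gupta and Kumar [1] found that $n$ nodes in a unit area can carry a total throughput of order only $\sqrt n$ if receivers treat interference as noise. Özgür, Lévêque and Tse [2] removed this restriction and obtained $n^{1-\epsilon}$ by hierarchical cooperation. Arbitrary placements were treated in [3], and linear scaling was reached by interference alignment in [4]. The models of [2]–[4] give all channel gains to all nodes.

A node can measure only the channels that end at its own antenna. Shin, Chung and Lee [5] considered a dense Rayleigh fading network with channel state information (CSI) at the receivers only. Their opportunistic routing gains a logarithmic factor in the power–delay trade-off and supports up to $n^{1/2-\epsilon}$ source–destination (S–D) pairs at a constant rate. This leaves a basic question: is the exponent $1/2$ a limit of routing, or of every scheme with such channel knowledge?

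Known converses do not decide the question. The bounds of [2], [6], [7] that match multi-hop rest on a shortage of received power, which a dense network does not have. The bound of [8] rests on a shortage of spatial degrees of freedom, whereas independent fading gives full-rank channels. The saturation results of [9] concern channels that receivers must estimate. Relays that alone know their gains are studied in [10], [11], but only for two oblivious relays, and the upper bound in [11] hands the CSI to the destination. The cut-set bound has the same defect, because it pools the receivers together with their CSI.

In this paper, we show that the exponent $1/2$ is an information-theoretic limit unless the fading blocks are polynomially long. Nodes may decode jointly, quantize and forward, exchange CSI, and interact for arbitrarily many rounds. To our knowledge, no upper bound below order $n$ was known for dense networks with perfect local CSI.

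The intuition is that a received symbol mixing $s$ unknowns is of little use to other nodes without its $s$ coefficients. We construct a genie that broadcasts about $s$ nats per block about a group of transmitters. Given the genie, each nat that a receiver emits reveals only about $1/s$ further nats about them. A node emits polylogarithmically many nats per symbol, so $m$ receivers collect about $s+m/s$ nats, which is of order $\sqrt m$ for the best $s$.

Several tools come from earlier work.

- Borell's reverse hypercontractivity [12] was brought to converses in [13] and to the relay channel in [14]. The latter is the closest precedent for our method.
- Splitting a law into well-spread pieces at a small information cost follows the spirit of [15], [16].
- The product form of a transcript probability is standard in communication complexity; see, e.g., [17].
- Replacing a receiver one letter at a time is related to [18].
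- The cell pairs and series expansion are those of the fast multipole method [19].

The new step is a simulation of the fading channel whose cost is polylogarithmic in the signal-to-noise ratio and which tolerates feedback.

Section II gives the model. Section III constructs the simulation for one block. Section IV derives the scaling laws and compares them with earlier ones, and Section V concludes. Two technical lemmas are proved in the Appendix.

## II. System and Channel Models

Fix $\alpha\ge0$ and $\kappa>0$. There are $n$ nodes in the unit square, with mutual distances $r_{ki}\ge n^{-\kappa}$. In block $t=1,\dots,N$, node $i$ sends a packet $x_i[t]\in\mathbb C^{T_c}$, and node $k$ receives

$$y_k[t]=\sum_{i\ne k}\frac{g_{ki}[t]}{r_{ki}^{\alpha/2}}\,x_i[t]+z_k[t].$$

All gains and noise samples are i.i.d. $\mathcal{CN}(0,1)$. In particular, $g_{ki}$ and $g_{ik}$ are independent. The case $T_c=1$ is fast fading. Nodes are full duplex, with average power at most $P\le n^\kappa$ per symbol.

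Every node knows all positions. Node $k$ is also given $g_k[t]=(g_{ki}[t])_{i\neq k}$ exactly and at no cost, which we call *local CSI*. Node $i$ has an independent uniform message of rate $R_{ik}$ nats per symbol for each $k\ne i$. We write $\mathsf M_i$ for the messages of node $i$ and $\mathsf M$ for all messages.

The packet $x_k[t]$ is an arbitrary function of $\mathsf M_k$, $g_k[1],\dots,g_k[t]$ and $y_k[1],\dots,y_k[t-1]$. Each node decodes from everything it holds after block $N$. Rates are *achievable* if the probability of any decoding error can be made to vanish as $N\to\infty$. The cut-set bounds around a single node give

$$\sum_iR_{ik}+\sum_iR_{ki}=O(\log n)\quad\text{for every }k.\tag{1}$$

**Notation.** Logarithms are natural. Put

$$\tau=2T_c,\qquad L=T_c\log^2n .$$

We always take $n\ge n_0(\alpha,\kappa)$, so that quantities of size $O(T_c\log n)$ are at most $L$. We write $A\lesssim B$ if $A\le L^cB$ for an absolute constant $c$.

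The Euclidean or Frobenius norm is $|\cdot|$, the operator norm is $\|\cdot\|$, and $Qf=\int f\,dQ$. A random vector or matrix $u$ is *$\sigma$-spread* if

$$Ee^{\langle v,u-Eu\rangle}\le e^{|v|^2/(2\sigma)}\quad\text{for all }v.$$

Its covariance operator then has norm at most $1/\sigma$. We use two standard inequalities:

$$E_PF\le \mathrm{KL}(P\|Q)+\log E_Qe^F,\tag{2}$$

$$\log Ee^{h^TSh-\operatorname{tr}S}\le2|S|^2\qquad(h\sim\mathcal N(0,I),\ S=S^T,\ \|S\|\le1/4).\tag{3}$$

## III. Simulation of a Fading Link

This section concerns one block and one group of transmitters. Their input $X$ is a random real $d\times\tau$ matrix with values in a lattice. Each receiver $k$ in a set $\mathcal K$ observes $V=(h,y)$, where

$$y=X^TD_kh+z.\tag{4}$$

Here $h$ and $z$ are independent standard Gaussian vectors and $D_k$ is diagonal. Let $P_{k,x}$ be the law of $V$ for input $x$.

Fix $\bar x=n^{\kappa'}$, where $\kappa'\geq 1$ depends only on $\alpha$ and $\kappa$, and fix $s$ with $L^{32}\le s\le n$. We assume the following.

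- **(A1)** $L^{-1}I\preceq D_k^2\preceq I$ for all $k$.
- **(A2)** For $|x|\le2\bar x$ there are symmetric matrices $\hat\Gamma_k(x)$ with $0\preceq\hat\Gamma_k(x)-I-x^TD_k^2x\preceq I/n$, such that the tuple $(\hat\Gamma_k(x))_{k\in\mathcal K}$ takes at most $e^{L^2}$ values.

Let $P_*$ be the law under which $h$ is standard Gaussian and, independently, $y$ has i.i.d. standard Cauchy entries. For every $x$,

$$\log\frac{dP_{k,x}}{dP_*}\le\sum_{i\le\tau}\log\big(2(1+y_i^2)\big)\le L-1+\frac{|y|^2}{\bar x^2}.\tag{5}$$

### A. Decomposition of the Input

We begin with the optimality condition of rate–distortion theory [20].

**Lemma 1.** Let $X$ take finitely many values. For each $x$, let $\ell(\theta,x)\ge0$ be continuous in $\theta$ with compact sublevel sets. There is a finitely valued $\Theta$, jointly distributed with $X$, such that for every $\theta'$,

$$E\big[e^{\ell(\Theta,X)-\ell(\theta',X)}\,\big|\,\Theta\big]\le1,\qquad I(X;\Theta)\le E\ell(\theta',X)-E\ell(\Theta,X).\tag{6}$$

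*Proof.* Maximize $E\log\mathcal Z(X)$ over finite mixtures $\mathcal Z(x)=\sum_\theta q(\theta)e^{-\ell(\theta,x)}$. A maximizer exists by compactness and Carathéodory's theorem. The first-order condition is $E[e^{-\ell(\theta',X)}/\mathcal Z(X)]\le1$, with equality on the support of $q$.

Set $\Pr\{\Theta=\theta\mid X=x\}=q(\theta)e^{-\ell(\theta,x)}/\mathcal Z(x)$. The posterior of $X$ then has density $e^{-\ell(\Theta,x)}/\mathcal Z(x)$ with respect to its prior, which gives the first claim. The second follows from $I(X;\Theta)=-E\ell(\Theta,X)-E\log\mathcal Z(X)$ and maximality. ∎

When Lemma 1 is applied to conditional laws, we choose the maximizers measurably. This is possible because the problem depends on finitely many real parameters.

**Lemma 2.** Suppose $|X|\le\bar x$. There is a variable $\Theta$ with $I(X;\Theta)\le sL$ that determines a matrix $m_0$ with $|m_0|\le\bar x$ and an invertible $\tau\times\tau$ matrix $\Lambda$. Given $\Theta$, the residual $u=(X-m_0)\Lambda$ and its covariance operator $\Sigma$ satisfy the following.

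(a) $u$ is centered and $s$-spread, and $E|u|^2\le L$.

(b) $\log Ee^{\langle u,Bu\rangle}\le\operatorname{tr}B\Sigma+L|B|^2/s^2$ for every symmetric operator $B$ with $\|B\|\le s/(2L)$.

(c) $\Gamma:=u^Tu+\Lambda^T\Lambda\succeq I/8$ with probability at least $1-1/s$.

See Appendix A for the proof.

### B. Comparison with an Additive Channel

Let $P_0$ be the standard Gaussian law of $v=(h,\xi)\in\mathbb R^d\times\mathbb R^\tau$. Put $\nu=e^{-L/\tau}$, and let $U$ be a $d\times\tau$ matrix with $U^TU\preceq(1-\nu)I$. We define two densities with respect to $P_0$. Under both, $\xi$ is standard Gaussian.

- Under $\phi_U$, $h\sim\mathcal N(U\xi,I-UU^T)$ given $\xi$. This is a normalized form of (4), and $\phi_U\le e^{(L+|\xi|^2)/2}$.
- Under $\psi_U$, we draw an amplitude $\zeta$ depending on $\xi$, and then $h\sim\mathcal N(U\zeta,I)$.

The amplitude is defined as follows. Let $\omega^\circ$ be a standard Gaussian vector in $\mathbb R^\tau$ conditioned on $|\omega^\circ|\le L$, and let $\vartheta I$ be its covariance. Let $\chi$ be uniform on the $2\tau$ vectors $\pm\sqrt\tau e_i$. If $|\xi|>L$, put $\zeta=0$. Otherwise put

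$$\zeta=3\xi,\quad-5\xi+\sqrt{2\vartheta}\,\chi,\quad L^6\chi\qquad\text{with probabilities }\tfrac12,\ \tfrac1{10},\ \tfrac25 .$$

Thus $|\zeta|^2\le L^{13}$. For fixed $|\xi|\le L$, direct calculation gives $E\zeta=\xi$ and $E(a^T\zeta)^3=(a^T\xi)^3-3\vartheta(a^T\xi)|a|^2$ for all $a$. Hence $\zeta$ has the same first and third moments as the complex vector $\zeta^\circ=\xi+\mathrm i\omega^\circ$.

The second moments differ by the real matrix $\Xi=E\zeta^\circ\zeta^{\circ T}-E\zeta\zeta^T$, with $|\Xi|\lesssim1$. For a random $U$ with mean $\bar U$, define

$$\Delta(v)=h^TSh-\operatorname{tr}S,\qquad S=\tfrac12E\big[(U-\bar U)\,\Xi\,(U-\bar U)^T\big].\tag{7}$$

The map from the covariance of $U$ to $S$ is linear. It increases operator and Frobenius norms by a factor $\lesssim1$.

**Lemma 3.** Let $U$ be $s/(32L)$-spread, with $U^TU\preceq(1-\nu)I$. There are an absolute constant $c$ and a function $\varepsilon(v)\ge0$ with

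$$E_{P_0}\exp\big(L^{-c}s\min\{\varepsilon,1\}\big)\le2$$

such that, whenever $|\xi|\le L$ and $\varepsilon(v)+L^{14}|\bar U|^2\le1$, we have $|\Delta(v)|\le1$ and

$$\log\frac{E\phi_U(v)}{E\psi_U(v)}\le\Delta(v)+\varepsilon(v)+L^{14}|\bar U|^2 .$$

See Appendix B for the proof.

### C. The Simulation

In the next statement, $f_C$ is a test applied to a receiver's observation. The variable $C$ that selects the test may depend on both the input and the observation. This freedom is what later accounts for feedback.

**Proposition 1.** There are a channel from $X$ to a variable $W$, with $I(X;W)\lesssim s$, and probability laws $Q_{k,W}$, $k\in\mathcal K$, with the following property.

Fix $k$. Let $C$ and $V=(h,y)$ be any variables such that $(C,V)$ is conditionally independent of $W$ given $X$. Let $f_C$ be a $[0,1]$-valued function determined by $C$. Put

$$b=E\,\mathrm{KL}(P_{V|X,C}\|P_{k,X}),\qquad\eta=E\,\mathrm{KL}(P_{V|X}\|P_{k,X}).$$

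If $b$ and $E\log f_C(V)$ are finite, then

$$E\log f_C(V)-E\log Q_{k,W}f_C-b\ \lesssim\ \frac{1+b+I(C;W)}s+\eta+\frac{E|X|^2+E|y|^2}{\bar x^2}.\tag{8}$$

*Proof.*

**Step 1: The genie.** On the event $|X|\le\bar x$, draw $\Theta$ by applying Lemma 2 to the conditional law of $X$. Otherwise put $\Theta=\perp$ and $u=0$. Properties (a) and (b) hold in both cases.

If $|X|\le\bar x$ and $\Gamma\succeq I/8$, put $F=(\hat\Gamma_k(X-m_0))_k$ and call $G=(\Theta,F)$ *good*. Otherwise put $F=\perp$ and call $G$ *bad*. With an independent standard Gaussian matrix $Z$, set

$$W=(G,\tilde W),\qquad\tilde W=u+Z/\sqrt s .$$

We have $H(F)\le L^2+1$ and $I(X;\tilde W|\Theta)\le sE|u|^2/2$. Hence $I(X;W)\lesssim s$. Also,

$$\Pr\{G\text{ bad}\}\le1/s+E|X|^2/\bar x^2.\tag{9}$$

**Step 2: Normalization.** We drop the index $k$. For good $G$, let

$$\xi=\hat\Gamma^{-1/2}(y-m_0^TDh),\qquad U=\mathcal Lu:=Du\Lambda^{-1}\hat\Gamma^{-1/2}.$$

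The linear map $\mathcal L$ is determined by $G$. Since $\Lambda^T\hat\Gamma\Lambda\succeq\Gamma/L\succeq I/(8L)$, we have $\|\mathcal L\|^2\le8L$. Moreover, $U^TU\preceq I-\hat\Gamma^{-1}\preceq(1-\nu)I$.

We use $(h,\xi)$ as coordinates for $V$. Replace the noise covariance $I$ in (4) by $\hat\Gamma-(X-m_0)^TD^2(X-m_0)$, which lies between $I$ and $(1+1/n)I$. The resulting law is exactly $\phi_UP_0$. Therefore

$$P_X\le e^{\tau/n}\phi_UP_0.\tag{10}$$

For good $G$, define $\tilde P_X=(1-1/s)\psi_UP_0+P_*/s$. Define $Q_W$ in the same way, except that given $(\xi,\zeta)$ we draw

$$h\sim\mathcal N(\mathcal R\tilde W,\ I-\mathcal R\mathcal R^T/s),\qquad\text{where }\mathcal Ru=(\mathcal Lu)\zeta .$$

Here $\|\mathcal R\|^2\le8L^{14}$. For bad $G$, put $\tilde P_X=Q_W=P_*$.

**Step 3: Reverse hypercontractivity.** Borell's inequality [12] states the following. If $Z,Z'$ are jointly Gaussian standard vectors with $\|EZ'Z^T\|^2\le1-p$, where $0<p<1$, then for bounded $f\ge0$,

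$$E\log E[f(Z')|Z]\ge p^{-1}\log Ef(Z')^p .$$

It is usually stated for $EZ'Z^T=\sqrt{1-p}\,I$. The general case follows by Jensen's inequality, since $Z$ can be realized as a noisy function of such a vector.

Take $p=1-8L^{14}/s$, and apply the inequality with $Z'=h-U\zeta$ for each fixed $(X,G,\xi,\zeta)$. The geometric mean $\exp E\log(\cdot)$ is superadditive and $t\mapsto t^{1/p}$ is convex, so the inequality passes to mixtures:

$$E[\log Q_Wf\mid X,G]\ge p^{-1}\log\tilde P_X(f^p).$$

It therefore suffices to prove (8) with $\tilde P_X$ in place of $Q_W$. Indeed, we can apply that version to $f_C^p$ and divide by $p$, which costs an additional term $\lesssim b/s$.

**Step 4: Refining $C$.** Let $\beta=\log(\tilde P_Xf_C/P_*f_C)\ge-\log s$. Put $K=\lfloor s\beta\rfloor$ if $\beta<L$, and $K=\infty$ otherwise. Then $H(K)\le L$.

Given $(C,G,K)$, apply Lemma 1 to $u$ with the loss $s|u-m|^2/8$, using fresh randomness. Call the output $m$, and let $\mathcal H=(C,G,K,m)$. By (6), given $\mathcal H$, the matrix $u$ has mean $m$ and is $s/4$-spread. Denote its covariance by $\Sigma'$. Taking $\theta'=0$ in (6) gives

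$$I(u;m\mid C,G,K)\le sE|m|^2/8.\tag{11}$$

We claim that

$$E|m|^2+sE|\Sigma'-\Sigma|^2\lesssim\frac{1+I(C;W)}s.\tag{12}$$

Let $\iota=\mathrm{KL}(P_{\tilde W|\mathcal H}\|P_{\tilde W|\Theta})$. Given $\Theta$, the variable $\tilde W$ is centered and $s/2$-spread. Thus (2) gives $\iota\ge s|m|^2/4$. By the chain rule and (11),

$$E\iota\le H(F)+I(C;W)+H(K)+\tfrac12E\iota .$$

Since $E\iota\le I(X;\tilde W|\Theta)<\infty$, we obtain $E\iota\lesssim1+I(C;W)$. This bounds the first term of (12).

For symmetric $B$ with $\|B\|\le s/(8L)$, integration over $Z$ gives

$$E_Ze^{\langle\tilde W,B\tilde W\rangle}=\det(I-2B/s)^{-1/2}\,e^{\langle u,B(I-2B/s)^{-1}u\rangle}.$$

Combining this with (3), Lemma 2(b) and $\|\Sigma\|\le1/s$ yields

$$\log E[e^{\langle\tilde W,B\tilde W\rangle}|\Theta]\le\operatorname{tr}B(\Sigma+I/s)+3L|B|^2/s^2 .$$

We may take $B=s^2(\Sigma'-\Sigma)/(32L)$, because $\|\Sigma'-\Sigma\|\le4/s$. Then (2) gives

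$$\iota\ge\frac{s^2|\Sigma'-\Sigma|^2}{36L}-\frac{s|m|^2}{8L},$$

and (12) follows.

**Step 5: Change of measure.** Let $P_{\mathcal H}$ and $\tilde P_{\mathcal H}$ be the averages of $P_X$ and $\tilde P_X$ given $\mathcal H$. Put $\mu=\tilde P_{\mathcal H}$ if $K<\infty$, and $\mu=e^LP_*$ otherwise. By the definition of $K$,

$$\log\mu f_C\le\log\tilde P_Xf_C+1/s .$$

Let $\gamma=\log(dP_{\mathcal H}/d\mu)$. Convexity gives $E\,\mathrm{KL}(P_{V|\mathcal H}\|P_{\mathcal H})\le b$. Applying (2) to $\log f_C-\gamma$, we get

$$E\log f_C(V)-E\log\tilde P_Xf_C-b\le E\gamma(V)+1/s.\tag{13}$$

Let $\mathcal A$ be the event that $G$ is good and $|\xi|\le L$. For good $G$, the law of $U$ given $\mathcal H$ satisfies the assumptions of Lemma 3. Let $\varepsilon$ and $\Delta$ be the corresponding functions.

Let $\Delta_0$ be the function (7) built from the covariance $\mathcal L\Sigma\mathcal L^T$. Let $\Delta_*$ be $\Delta_0$ clipped to $[-1,1]$ on $\mathcal A$, and zero elsewhere. The functions $\Delta_0$ and $\Delta_*$ depend on $G$ but not on $C$. We claim that

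$$\gamma-\Delta_*\lesssim\frac1s+\frac{|y|^2}{\bar x^2}+|m|^2+1_{\mathcal A^c}+1_{\mathcal A}\big(\min\{\varepsilon,1\}+|\Delta-\Delta_0|\big).\tag{14}$$

There are three cases.

1. If $K=\infty$, then (5) gives $\gamma\le-1+|y|^2/\bar x^2$.
2. If $K<\infty$, $\mathcal A$ holds and $\varepsilon+L^{14}|\bar U|^2\le1$, use (10) and Lemma 3. Here $|\bar U|^2\le8L|m|^2$, and $|\Delta|\le 1$ implies $\Delta\le\Delta_*+|\Delta-\Delta_0|$.
3. Otherwise, the right side of (14) is at least $1/(8L^{15})$. Also $\gamma\le2L+|y|^2/\bar x^2$, by (5) and $\mu\ge P_*/s$.

**Step 6: Expectations.** By (10), $dP_X/dP_0\le e^{L+|\xi|^2/2}$ and $P_Xe^{|\xi|^2/4}\le e^L$. Convexity and (2) then give

$$E\big[1_{\{G\text{ good}\}}\mathrm{KL}(P_{V|\mathcal H}\|P_0)\big]\le3b+3L.$$

Apply (2) with reference law $P_0$ to $L^{-c}s\min\{\varepsilon,1\}$ and to $L^{-c}s|\Delta-\Delta_0|1_{\{|\xi|\le L\}}$, for a large absolute $c$. Lemma 3 and (3) yield

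$$E1_{\mathcal A}\big(\min\{\varepsilon,1\}+|\Delta-\Delta_0|\big)\lesssim\frac{1+b}s+sE|\Sigma'-\Sigma|^2.\tag{15}$$

For the remaining terms, we condition only on $(X,G)$, so that $V$ has law $P_{V|X}$. Since $P_X\{|\xi|>L\}\le e^{L-L^2/4}$, inequality (2) gives

$$\Pr\{G\text{ good},\ |\xi|>L\}\le\eta+1/s.\tag{16}$$

Under $\phi_UP_0$, $h\sim\mathcal N(U\xi,I-UU^T)$ given $\xi$. The matrix $S$ of $\Delta_0$ satisfies $\|S\|\lesssim1/s$ and $|S|^2\lesssim|\Sigma|^2\le L/s$. Hence, for $|\xi|\le L$, the absolute mean and the second moment of $\Delta_0$ are both $\lesssim1/s$. Since $e^{\Delta_*}\le1+(\Delta_0+2\Delta_0^2)1_{\mathcal A}$, inequalities (2) and (10) give

$$E\Delta_*(V)\lesssim\eta+1/s.\tag{17}$$

Substituting (9), (12) and (14)–(17) into (13) proves (8). ∎

## IV. Capacity Scaling

### A. A Bound for Every Cut

At level $l$, divide the unit square into cells of side $2^{-l}$. Two cells are *adjacent* if their closures meet. An ordered pair $(\beta,\beta')$ of cells of one level is *admissible* if the cells are not adjacent but their parents are.

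Every ordered pair of distinct nodes lies in exactly one admissible pair, and its level is $O(\log n)$. Each cell is the second member of at most 27 admissible pairs.

Fix a nonempty proper set $\mathcal S$ of nodes. Let $\mathcal J$ be the set of admissible pairs $j=(\beta,\beta')$ such that $\beta$ contains a node of $\mathcal S$ and $\beta'$ contains a node outside $\mathcal S$. Let $\mathcal K_j$ be the set of nodes of $\beta'$ outside $\mathcal S$. Each node lies in at most $J=O(\log n)$ of these sets. Until Theorem 1, we assume $L^{32}\le n$.

For $k\notin\mathcal S$, split $y_k[t]$ into summands as follows.

- For each $j$ with $k\in\mathcal K_j$, one summand contains the signals from $\beta\cap\mathcal S$ and independent noise of variance $1/(J+1)$.
- A *remainder* contains the signals from outside $\mathcal S$ and the rest of the noise.

For $k\in\mathcal S$, all of $y_k[t]$ is remainder. Let $V_k$ collect all summands and gains of node $k$ over all blocks. The code uses only the sums, so its performance is unchanged.

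Suppose pair $j$ has cells of side $a$, and let $\mathbf x$ have the packets of $\beta\cap\mathcal S$ as its rows. After scaling, the summand of $j$ has the form (4), with input

$$\sqrt{J+1}\,a^{-\alpha/2}\begin{pmatrix}\operatorname{Re}\mathbf x&\operatorname{Im}\mathbf x\\-\operatorname{Im}\mathbf x&\operatorname{Re}\mathbf x\end{pmatrix}.\tag{18}$$

The diagonal entries of $D_k^2$ are $(a/r_{ki})^\alpha$, each appearing twice. Choose $\kappa'$ so that all scaled inputs and summands have time-averaged mean square at most $\bar x^2/n$.

**Lemma 4.** The matrices $D_k$, $k\in\mathcal K_j$, satisfy (A1) and (A2).

*Proof.* Condition (A1) follows from $a\le r_{ki}\le6a$.

Write positions as complex numbers $p_i$, in units of $a$, with the origin at the center of $\beta'$. For $k\in\beta'$ and $i\in\beta$ we have $|p_k/p_i|\le1/2$, and

$$(a/r_{ki})^\alpha=|p_i|^{-\alpha}(1-p_k/p_i)^{-\alpha/2}(1-\bar p_k/\bar p_i)^{-\alpha/2}.$$

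Truncate both binomial series after $O(\log n)$ terms. Each entry of $x^TD_k^2x$ is then approximated, to any fixed inverse power of $n$, by a polynomial in $(p_k,\bar p_k)$. This polynomial has $O(\log^2n)$ coefficients of size $n^{O(1)}$, which do not depend on $k$.

Round the coefficients, take the real symmetric part of the resulting matrix, and add $(1+\frac1{2n})I$. This gives $\hat\Gamma_k(x)$. The number of tuples is $\exp O(\tau^2\log^3n)\le e^{L^2}$. ∎

Round every real coordinate of every packet to a multiple of a small fixed inverse power of $n$. The *record* $\Pi_k$ consists of the rounded packets and the decoded messages of node $k$. Put $\Pi=(\Pi_k)_k$ and $\mathcal T=(\mathsf M,\Pi)$.

Let $f_k(v_k)$ be the indicator that node $k$, with messages $\mathsf M_k$ and observations $v_k$, produces the record $\Pi_k$. Let $P_k^\Pi$ be the product law of $V_k$ when all packets are frozen at their rounded values. Define

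$$b_k=E\,\mathrm{KL}(P_{V_k|\mathcal T}\|P_k^\Pi).$$

**Lemma 5.** For sufficiently fine rounding,

$$\sum_kb_k\le H(\Pi|\mathsf M)+N,\qquad b_k\lesssim N,\qquad I(\mathsf M_k,V_k;\mathcal T)\lesssim N.$$

*Proof.* Let $\mathbb P$ be the true law of $(\mathsf M,V_1,\dots,V_n)$, and let $\hat{\mathbb P}$ be its law when the nodes transmit their rounded packets. The chain rule and the Gaussian divergence formula give $\mathrm{KL}(\mathbb P\|\hat{\mathbb P})\le N$ for sufficiently fine rounding.

Given $\mathsf M$, on the observations that produce a record $\pi$, the law $\hat{\mathbb P}$ coincides with $\prod_kP_k^\pi$. Hence

$$E\,\mathrm{KL}\Big(P_{V_1\dots V_n|\mathcal T}\,\Big\|\prod_kP_k^\Pi\Big)=H(\Pi|\mathsf M)+\mathrm{KL}(\mathbb P\|\hat{\mathbb P}).$$

Divergence from a product law is superadditive, which proves the first claim.

Let $q$ be a law on the records of node $k$ that makes the decoded messages uniform and the integer-valued rounded coordinates i.i.d., with mass at $i$ proportional to $1/(1+i^2)$. The power constraint and (1) give $-E\log q(\Pi_k)\le NL$. In particular, $H(\Pi)$ is finite.

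Consider the rounded network in which node $k$ emits a record drawn from $q$. Given $\mathsf M$, the probability of $\Pi$ in that network is $q(\Pi_k)\prod_{i\ne k}P_i^\Pi f_i$. Since $f_i(V_i)=1$, we also have $b_i\ge-E\log P_i^\Pi f_i$. Gibbs' inequality now gives

$$H(\Pi|\mathsf M)\le NL+\sum_{i\ne k}b_i .$$

Together with the first claim, this proves the second.

Finally, $I(V_k;\mathcal T)$ is at most the mean divergence of $P_{V_k|\mathcal T}$ from a product of laws $P_*$, one for each scaled summand. By (5), this is at most $b_k+N(J+1)L$. By (1), $H(\mathsf M_k)\le NL$. ∎

**Theorem 1.** All achievable rates satisfy

$$\sum_{i\in\mathcal S,\ k\notin\mathcal S}R_{ik}\ \lesssim\ \sum_{j\in\mathcal J}\sqrt{|\mathcal K_j|}.$$

*Proof.* If $L^{32}>n$, the claim follows from (1). Otherwise put $s_j=\max\{L^{32},\sqrt{|\mathcal K_j|}\}$.

Order the *letters* $\lambda=(t,j)$ lexicographically. Let $X_\lambda$ be the input (18) formed from the rounded packets of block $t$. Generate $W_\lambda$ successively, with fresh randomness, by applying Proposition 1 with $s=s_j$ to the law of $X_\lambda$ given $W_{<\lambda}$. Call the resulting laws $Q_{k,\lambda}$. The sequence $W=(W_\lambda)$ does not affect the network, and

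$$I(\mathcal T;W)=\sum_\lambda I(X_\lambda;W_\lambda|W_{<\lambda})\lesssim N\sum_js_j.\tag{19}$$

Obtain $Q_k$ from $P_k^\Pi$ by replacing the factor of each letter of node $k$ with $Q_{k,\lambda}$. The factors of the remainders are kept. We claim that

$$-E\log Q_kf_k-b_k\lesssim N\sum_{j:\,k\in\mathcal K_j}\frac1{s_j}.\tag{20}$$

To prove this, we replace the letters of node $k$ one at a time. Write $V_{k,\lambda}$ for its observation in letter $\lambda$, and $V_k^0$ for its remainders with their gains. Put

$$C_\lambda=(\mathsf M_k,\Pi_k,V_{k,>\lambda},V_k^0),\qquad f_{C_\lambda}(v)=\int f_k(v_{<\lambda},v,V_{k,>\lambda},V_k^0)\prod_{\lambda'<\lambda}Q_{k,\lambda'}(dv_{\lambda'}),$$

where the product runs over the letters of node $k$. Given $W_{<\lambda}$, this function is determined by $C_\lambda$. We may therefore apply (8) conditionally on $W_{<\lambda}$.

The logarithmic terms in (8) telescope over $\lambda$, starting from $\log f_k(V_k)=0$. A final application of (2), conditionally on $(\mathcal T,W)$, integrates out $V_k^0$ and leaves $\log Q_kf_k$. The costs of these steps are bounded as follows.

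- Conditioning further on $\mathcal T$ can only increase each term $b$, and $W$ is independent of $V_k$ given $\mathcal T$. By the chain rule in reverse order, the terms $b$ and the divergence paid for $V_k^0$ sum to at most $b_k$.
- Each $C_\lambda$ is a function of $(\mathsf M_k,V_k)$. Hence $\sum_\lambda I(C_\lambda;W_\lambda|W_{<\lambda})\le I(\mathsf M_k,V_k;W)\lesssim N$ by Lemma 5.
- The gains and noise of node $k$ in block $t$ are independent of the packets of $\mathcal S$ up to that block and of $W_{<\lambda}$. Thus $\eta$ arises only from rounding, and is at most $1/n$ if the rounding is fine enough.
- The last term of (8) has time average at most $2/n$.

Since $b_k\lesssim N$ and $s_j\le n$, this proves (20).

Now define an auxiliary experiment $\mathbb Q$. Draw $W$ from its marginal law, independently of $\mathsf M$. Run the code with rounded packets, drawing each $V_{k,\lambda}$ from $Q_{k,\lambda}$ and each remainder from the actual channel. Given $(\mathsf M,W)$, the probability of the record $\Pi$ is $\prod_kQ_kf_k$. By Lemma 5, (19) and (20),

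$$\begin{aligned}\mathrm{KL}(\mathbb P_{\mathcal T,W}\|\mathbb Q_{\mathcal T,W})&=I(\mathcal T;W)-H(\Pi|\mathsf M)-\sum_kE\log Q_kf_k\\&\lesssim N\sum_j\Big(s_j+\frac{|\mathcal K_j|}{s_j}\Big)\lesssim N\sum_j\sqrt{|\mathcal K_j|}.\end{aligned}$$

Let $R$ be the total rate across the cut. Under $\mathbb Q$, the nodes outside $\mathcal S$ see nothing that depends on the messages of $\mathcal S$. They therefore decode all messages across the cut correctly with probability at most $e^{-NT_cR}$. Under $\mathbb P$, they do so with probability $1-o(1)$.

By data processing, the divergence above is at least $(1-o(1))NT_cR-\log2$. Dividing by $NT_c$ and letting $N\to\infty$ proves the theorem. ∎

### B. Transport Capacity and Throughput

Averaging Theorem 1 over straight cuts gives the main result.

**Theorem 2.** There is an absolute constant $c$ with the following property. For all $n\ge n_0(\alpha,\kappa)$, every $T_c\ge1$ and every placement allowed in Section II, all rates achievable with local CSI satisfy

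$$\sum_{i\ne k}R_{ik}\,r_{ik}\le\sqrt n\,(T_c\log n)^c .$$

*Proof.* Cut the square by a vertical line at a uniformly random position, and let $\mathcal S$ be the set of nodes on its left. An admissible pair of level $l$ belongs to $\mathcal J$ with probability at most $4\cdot2^{-l}$.

Let $n_{\beta'}$ be the number of nodes in cell $\beta'$. There are $4^l$ cells of level $l$, so the Cauchy–Schwarz inequality gives

$$\sum_{\beta'\text{ of level }l}2^{-l}\sqrt{n_{\beta'}}\le\sqrt n .$$

Hence the sum on the right side of Theorem 1 has mean $O(\sqrt n\log n)$. The same holds for the opposite orientation and for horizontal cuts.

Add the four averaged inequalities. The coefficient of $R_{ik}$ is the $\ell_1$ distance between nodes $i$ and $k$, which is at least $r_{ik}$. ∎

Now place the nodes independently and uniformly, and choose the S–D pairs independently of the positions. Each node is the source of at most one pair and the destination of at most one pair.

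**Theorem 3.** Let $\alpha>2$ and $P>0$ be constants. There is an absolute constant $c$ such that the following hold with probability tending to one.

(a) If $M(n)\to\infty$ pairs are served at a common rate $R$, then $M(n)R\le\sqrt n\,(T_c\log n)^c$.

(b) The largest total throughput $T(n)$ of $n$ pairs at a common rate satisfies

$$\Omega\big(\sqrt{n/\log n}\big)\le T(n)\le\sqrt n\,(T_c\log n)^c .$$

In particular, $T(n)=n^{1/2+o(1)}$ whenever $T_c=n^{o(1)}$.

*Proof.* With probability tending to one, all distances exceed $n^{-2}$. The sum of the $M(n)$ S–D distances has mean $\Theta(M(n))$ and variance $O(M(n))$. Theorem 2 therefore gives both upper bounds.

The lower bound is the known multi-hop rate [1]; we check that it needs only local CSI. Use cells of area $\Theta(\log n/n)$, with a large enough constant. With probability tending to one, every cell is occupied, and every row or column of cells holds $O(\sqrt{n\log n})$ nodes. Routing horizontally and then vertically puts $O(\sqrt{n\log n})$ routes on each cell.

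Use 25-slot time division, with one transmitter per active cell. For $\alpha>2$, the mean interference plus noise is at most a constant times the mean signal power. Gaussian codes spanning many blocks then give each hop the rate $E\log(1+\mathrm{SINR})=\Omega(1)$, using only the receiver's own gains. ∎

### C. Performance Comparison

Consider the cut that bisects a random network. Its cut-set bound is the capacity of a multiple-antenna channel with about $n/2$ antennas on each side, which is $\Omega(n)$. For fixed $T_c$, Theorem 1 is smaller by a factor $n^{1/2-o(1)}$.

For polylogarithmic $T_c$, Theorem 3 shows that no scheme improves on multi-hop throughput by more than a polylogarithmic factor. For $T_c=n^{o(1)}$, it shows that the exponent in the operating range $M(n)=O(n^{1/2-\epsilon})$ of [5] cannot be raised above $1/2$. Any scheme that reaches $n^{1/2+\epsilon}$ from local CSI needs $T_c\ge n^{\epsilon/c}/\log n$. This includes hierarchical cooperation combined with any method of distributing CSI.

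The constant $c$ is large, and we have not optimized it. The bound is uninformative when $T_c$ is a large power of $n$, so it does not cover the limit of arbitrarily long packets considered in [5]. The proof also uses Gaussian fading, the absence of reciprocity, and the absence of feedback within a block. The last condition is vacuous for $T_c=1$.

## V. Conclusion

We have determined the capacity scaling exponent of dense Rayleigh fading networks with local CSI and subpolynomial block length. It equals $1/2$, even though the channel matrices have full rank and power is not scarce. The upper bound holds for arbitrary placements and traffic. The exact logarithmic factor and the sharp dependence on $T_c$ remain open.

## Appendix

### A. Proof of Lemma 2

Apply Lemma 1 with $\theta=(m_0,\Lambda,A)$, where $A$ is a symmetric operator on $\mathbb R^{d\times\tau}$ with $\|A\|\le s/L$. With $u=(x-m_0)\Lambda$, take

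$$\ell(\theta,x)=s\big(|u|^2+|\Lambda|^2-\log\det\Lambda^T\Lambda\big)-\langle u,Au\rangle+L|A|^2/s^2 .$$

This loss is nonnegative and has compact sublevel sets. The choice $\theta'=(0,I/\bar x,0)$ gives $I(X;\Theta)\le sL$. We now condition on $\Theta$ and vary each parameter in (6).

*Varying $m_0$.* Replacing $u$ by $u-w$ gives

$$Ee^{2\langle w,(sI-A)u\rangle}\le e^{\langle w,(sI-A)w\rangle}.$$

Since $sI-A\succeq sI/2$, we get $Ee^{\langle v,u\rangle}\le e^{|v|^2/(2s)}$ for all $v$. Thus $u$ is centered and $s$-spread. In particular, $m_0=E[X|\Theta]$, so $|m_0|\le\bar x$.

*Varying $A$.* By (6) and Jensen's inequality, $A$ minimizes $-\operatorname{tr}A\Sigma+L|A|^2/s^2$ over its range. The unconstrained minimizer $s^2\Sigma/(2L)$ has norm at most $s/(2L)$, so it equals $A$. Comparing with $A+B$ in (6) gives (b).

*Varying $\Lambda$.* Comparing with $(m_0,\Lambda\Phi,0)$ gives

$$E\exp\Big(s\big[(1-1/L)\operatorname{tr}\Gamma-\operatorname{tr}\Gamma\Phi\Phi^T+\log\det\Phi\Phi^T\big]\Big)\le1 .$$

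For $\Phi\Phi^T=I/2$, this implies $Ee^{s(\operatorname{tr}\Gamma/3-\tau)}\le1$. Hence $E|u|^2\le3\tau\le L$, which completes (a), and $\Pr\{\operatorname{tr}\Gamma>6\tau\}\le e^{-s}$.

For a unit vector $w$, take $\Phi\Phi^T=I+7ww^T$. Since $\log8-1-6\tau/L>1$, we obtain

$$\Pr\{\operatorname{tr}\Gamma\le6\tau,\ w^T\Gamma w\le1/7\}\le e^{-s}.$$

An $L^{-2}$-net of the unit sphere can be chosen with at most $(3L^2)^\tau\le e^L$ points. When $\operatorname{tr}\Gamma\le6\tau$, passing to the nearest net point changes $w^T\Gamma w$ by at most $12\tau/L^2\le1/56$. A union bound gives (c). ∎

### B. Proof of Lemma 3

We may assume $|\bar U|\le L^{-7}$ and fix $\xi$ with $|\xi|\le L$; otherwise put $\varepsilon=0$. Write

$$\sigma=s/(32L),\qquad\tilde U=U-\bar U,\qquad w=\bar U^Th.$$

Norms $\|\cdot\|_q$ refer to standard Gaussian $h$, and $q$ is an integer with $1\le q\le\sigma/L^{30}$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

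For complex $\theta$, let $\mathcal E_\theta(h)=\exp(\theta^Th-\theta^T\theta/2)$. With $\omega$ standard Gaussian in $\mathbb R^\tau$, Gaussian integration gives

$$\psi_U=E_\zeta\mathcal E_{U\zeta},\qquad\phi_U=E_\omega\mathcal E_{U(\xi+\mathrm i\omega)}.$$

For $z\in\mathbb C^\tau$, we factor $E_U\mathcal E_{Uz}=\mathcal E_{\bar Uz}F_z$, where

$$F_z(h)=E_U\big[\mathcal E_{\tilde Uz}(h)\,e^{-(\bar Uz)^T\tilde Uz}\big].$$

**Step 1: A quadratic form.** Take at most $2q$ independent, centered, $\sigma$-spread vectors $a_i$ with $|a_i|\le2$, and fixed vectors $a_i'$ with $|a_i'|\le1$. Let

$$Y=\sum_{i<j}\langle a_i,a_j\rangle+\sum_i\langle a_i',a_i\rangle .$$

We claim that

$$\log Ee^{\lambda Y}\le90\lambda^2q^2/\sigma\quad\text{for }|\lambda|\le\frac{\sigma}{32q},\qquad\Pr\{|Y|>q/4\}\le2e^{-\Omega(\sigma)}.\tag{21}$$

We use the standard decoupling argument. Let $\varphi(\lambda)$ be the supremum of $\log E\exp(\lambda\sum_{i<j}\langle a_i,a_j\rangle)$ over all such families. For a uniformly random index set $I$, put $a_I=\sum_{i\in I}a_i$. Then $\sum_{i<j}\langle a_i,a_j\rangle=2E_I\langle a_I,a_{I^c}\rangle$.

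Jensen's inequality and integration over $a_{I^c}$ bound the exponential moment by $E\exp(4\lambda^2q|a_I|^2/\sigma)$. Expanding $|a_I|^2$ gives

$$\varphi(\lambda)\le32\lambda^2q^2/\sigma+\varphi(8\lambda^2q/\sigma).$$

For $|\lambda|\le\sigma/(16q)$, the argument is at least halved at each iteration. Also $\varphi(\lambda)\to0$ as $\lambda\to0$, by boundedness. Thus $\varphi(\lambda)\le43\lambda^2q^2/\sigma$.

The linear part of $Y$ has log-moment generating function at most $\lambda^2q/\sigma$. Cauchy–Schwarz gives the first bound in (21), and Chernoff's bound with $\lambda=\pm\sigma/(720q)$ gives the second.

**Step 2: Low frequencies.** Write $|F_z|^{2q}=F_z^qF_{\bar z}^q$ using independent copies $U_1,\dots,U_{2q}$. The identity $E_h\prod_i\mathcal E_{\theta_i}=\exp\sum_{i<j}\theta_i^T\theta_j$ gives, for $z=z_1+\mathrm iz_2$,

$$\|F_z\|_{2q}^{2q}\le E\exp\big(|z_1|^2Y_1-|z_2|^2Y_2\big).\tag{22}$$

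Here

$$|z_2|^2Y_2=\sum_{i<j}\epsilon_i\epsilon_j\langle\tilde U_iz_2,\tilde U_jz_2\rangle-\sum_i\langle\bar Uz_2,\tilde U_iz_2\rangle,$$

where $\epsilon_i=1$ for $i\le q$ and $\epsilon_i=-1$ otherwise. The expression for $|z_1|^2Y_1$ is the same, with $z_1$ and without the signs $\epsilon_i$. Both $Y_1$ and $Y_2$ satisfy (21). By Cauchy–Schwarz, $\|F_z\|_{2q}=O(1)$ for $|z|\le r:=(\sigma/q)^{1/4}$.

Let $c_j(z)$ be the homogeneous part of $F_z$ of degree $j$ in $z$. Cauchy's estimate gives $\|c_j(z)\|_{2q}=O((|z|/r)^j)$. Since $\tilde U$ is centered,

$$c_0=1,\qquad c_1=0,\qquad c_2(z)=\tfrac12E\big[(h^T\tilde Uz)^2-(\tilde Uz)^T\tilde Uz\big].$$

For $|z|^2\le L^{13}$ we have $|z|\le r/2$. Therefore

$$\varepsilon_z:=|c_2(z)|^2+|c_3(z)|^2+|F_z-1-c_2(z)-c_3(z)|\quad\text{satisfies}\quad\|\varepsilon_z\|_q\lesssim q/s .$$

The moments of the amplitudes give

$$Ec_3(\zeta^\circ)=Ec_3(\zeta),\qquad Ec_2(\zeta^\circ)-Ec_2(\zeta)=\Delta.\tag{23}$$

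**Step 3: High frequencies.** Put

$$\varepsilon_\infty=E_\omega\big[1_{\{|\omega|>L\}}e^{|\bar U\omega|^2/2}|F_{\xi+\mathrm i\omega}|\big].$$

With $z=\xi+\mathrm i\omega$ in (22), we have

$$-|\omega|^2Y_2+q|\bar U\omega|^2-q|\omega|^2=\tfrac12\sum_i|U_i\omega|^2-\tfrac12\Big|\sum_i\epsilon_i\tilde U_i\omega\Big|^2-q|\omega|^2\le-q\nu|\omega|^2 .$$

When $|Y_2|\le q/4$, the left side is also at most $-q|\omega|^2/2$. By (21), (22) and Cauchy–Schwarz,

$$e^{(|\bar U\omega|^2-|\omega|^2)/2}\|F_{\xi+\mathrm i\omega}\|_{2q}=O\big(e^{-|\omega|^2/4}+e^{-\Omega(\sigma/q)}e^{-\nu|\omega|^2/2}\big).$$

Integrate over $|\omega|>L$, using $\nu^{-\tau/2}=e^{L/2}$ and $\sigma/q\ge L^{30}$. This gives $\|\varepsilon_\infty\|_q\le e^{-L}\le1/s$.

**Step 4: The error function.** Define

$$\varepsilon=L\Big(\varepsilon_\infty+E\varepsilon_{\zeta^\circ}+\sum_z\varepsilon_z\Big),$$

where the sum runs over the at most $4\tau+1$ values of $\zeta$. Then $\|\min\{\varepsilon,1\}\|_q\lesssim q/s$ for every integer $q\ge1$, since the bound is trivial for $q>\sigma/L^{30}$. Summing the exponential series proves the moment bound in the lemma.

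**Step 5: The pointwise comparison.** Suppose that

$$e_0:=(\varepsilon+L^{14}|\bar U|^2)/L\le1/L.$$

By (23), $\Delta^2=O(e_0)$, so $|\Delta|\le1$. For each value of $\zeta$,

$$\mathcal E_{\bar U\zeta}F_\zeta=e^{\zeta^Tw}(1+\delta_\zeta),\qquad\delta_\zeta=c_2(\zeta)+c_3(\zeta)+O(e_0),\qquad\delta_\zeta^2=O(e_0).$$

*Case $|w|>L^{-3}$.* Some value of $\chi$ has $\chi^Tw\ge|w|$. The amplitude $L^6\chi$ then gives $E\psi_U\ge e^{L^3}/(10\tau)$. Since $E\phi_U\le e^{L^2}$, the logarithm of the ratio is at most $-1\le\Delta$.

*Case $|w|\le L^{-3}$.* Let $a=\xi^Tw+E(c_2+c_3)(\zeta^\circ)$. This number is real, and $a^2=O(L^2|w|^2+e_0)$. For $|z|\le2L$,

$$\mathcal E_{\bar Uz}F_z=1+z^Tw+c_2(z)+c_3(z)+O(L^2|w|^2+e_0+\varepsilon_z).$$

The frequencies $|\omega|>L$ contribute at most $2\varepsilon_\infty$ to $E\phi_U$. Hence

$$E\phi_U\le1+a+O(L^2|w|^2+e_0).\tag{24}$$

Let $\varrho(t)=e^t-1-t$, so that $\varrho(t)\ge\min\{t^2,|t|\}/3$. For real $t$ and $|\delta|\le1/12$, it follows that

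$$e^t(1+\delta)\ge1+t+\delta+\tfrac12\varrho(t)-3\delta^2 .$$

The symmetric amplitudes $L^6\chi$ give $\frac12E\varrho(\zeta^Tw)\ge L^{12}|w|^2/10\ge L^3|w|^2$. With (23), we obtain

$$E\psi_U\ge1+a-\Delta+L^3|w|^2-O(e_0).\tag{25}$$

Apply $t-t^2\le\log(1+t)\le t$, valid for $|t|\le1/2$, to the right sides of (24) and (25). Since $(L^3|w|^2)^2\le|w|^2$, we conclude that for large $L$,

$$\log\frac{E\phi_U}{E\psi_U}\le\Delta-L^3|w|^2+O(L^2|w|^2+e_0)\le\Delta+Le_0 .$$

This is the required bound. ∎
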